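\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title[The moment criterion for $k$-hyponormality]{A short proof of the moment criterion for $k$-hyponormality of multivariable weighted shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curto, Lee and Yoon characterized the $k$-hyponormal $2$-variable weighted shifts by the positivity of a family of moment matrices. We give a short and elementary proof, valid in any number of variables: the Bram--Halmos form of a weighted shift is a direct sum of principal submatrices of these moment matrices. As an application, we recover their examples separating $k$-hyponormality from $(k+1)$-hyponormality, without evaluating large determinants.
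\end{abstract}
\maketitle

\section{Notation and Preliminaries}

Commuting subnormal operators need not have commuting normal extensions, even when they are jointly hyponormal \cite{CuYo1}. The conditions of $k$-hyponormality ($k=1,2,\dots$) form a scale between joint hyponormality and the existence of such extensions. For $2$-variable weighted shifts, R.~Curto, S.H.~Lee and J.~Yoon \cite[Theorem 2.4]{CLY} reduced each of these conditions to the positivity of scalar moment matrices, and they used this criterion to show that no two of the conditions coincide. The case $k=1$ of the criterion goes back to \cite{Cu1}, and the one-variable version is in \cite[Theorem 4]{Cu2} and \cite{McPa2}. In this note we derive the criterion from one orthogonal expansion and one change of indices.

Let $\cH$ be a complex Hilbert space, and write $[S,T]:=ST-TS$ for bounded operators on $\cH$. A tuple $(S_1,\dots,S_n)$ is \emph{hyponormal} if the operator matrix $([S_j^*,S_i])_{i,j=1}^n$ is positive, and \emph{subnormal} if it is the restriction of a commuting tuple of normal operators to a common invariant subspace. Throughout, positive means positive semidefinite, and the first index of a matrix labels its rows. For a commuting tuple $\bT=(T_1,\dots,T_d)$ and $p\in\Z_+^d$ we put
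\[
|p|:=p_1+\dots+p_d,\qquad T^p:=T_1^{p_1}\cdots T_d^{p_d},\qquad T^{*p}:=(T^p)^*.
\]

Let $\{e_u\}$ be the standard orthonormal basis of $\ell^2(\Z_+^d)$, and let $\varepsilon_1,\dots,\varepsilon_d$ be the unit vectors of $\Z^d$. By a \emph{$d$-variable weighted shift} we mean a commuting tuple $\bT$ of bounded operators on $\ell^2(\Z_+^d)$ such that each $T_ie_u$ is a strictly positive multiple of $e_{u+\varepsilon_i}$. These multiples are the \emph{weights}. The \emph{moment} $\gamma_u:=\|T^ue_0\|^2$ is the product of the squared weights along any nondecreasing lattice path from $0$ to $u$. We work in the orthogonal basis $f_u:=T^ue_0=\sqrt{\gamma_u}\,e_u$, for which
\begin{equation}\label{basis}
T^pf_u=f_{u+p},\qquad \langle f_u,f_v\rangle=\gamma_u\delta_{uv}\qquad(p,u,v\in\Z_+^d).
\end{equation}

In Section \ref{appl}, and only there, we use Berger's theorem in the form given in \cite{JeLu}: a weighted shift is subnormal if and only if the $\gamma_u$ are the moments of a compactly supported probability measure on $[0,\infty)^d$.

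\section{Main Results}

Fix $k\ge1$, and let $\Lambda:=\{p\in\Z_+^d:|p|\le k\}$ and $\Lambda':=\Lambda\setminus\{0\}$.

\begin{definition}[\cite{CLY}]
A commuting tuple $\bT$ is \emph{$k$-hyponormal} if $(T^p)_{p\in\Lambda'}$ is hyponormal, that is, if
\[
A:=([T^{*q},T^p])_{p,q\in\Lambda'}\ge0 .
\]
\end{definition}

For $d=2$, the next statement is the theorem of Curto, Lee and Yoon. (See Remark \ref{misprint} for a misprint in their item (c).)

\begin{theorem}\label{main}
For a $d$-variable weighted shift $\bT$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\bT$ is $k$-hyponormal.
\item[(b)] $B:=(T^{*p}[T^{*q},T^p]T^q)_{p,q\in\Lambda'}\ge0$.
\item[(c)] $C_u:=(\langle[T^{*q},T^p]e_{u+q},e_{u+p}\rangle)_{p,q\in\Lambda'}\ge0$ for all $u\in\Z_+^d$.
\item[(d)] $\Delta_u:=(\gamma_u\gamma_{u+p+q}-\gamma_{u+p}\gamma_{u+q})_{p,q\in\Lambda'}\ge0$ for all $u\in\Z_+^d$.
\item[(e)] $M_u(k):=(\gamma_{u+p+q})_{p,q\in\Lambda}\ge0$ for all $u\in\Z_+^d$.
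\end{enumerate}
\end{theorem}

Conditions (b)--(e) are routine reformulations of one another, and the difficulty is to deduce (a) from them. The proof in \cite{CLY} splits the space on which $A$ acts into $\bigoplus_p\operatorname{ran}T^p$ and its orthogonal complement. The complement is then divided into three families of subspaces, which are treated by operator matrix factorizations and Smul'jan's theorem. Our proof needs none of this. We let $u$ range over all of $\Z^d$, and a single formula then covers both the ranges and their complement.

Two ingredients are borrowed. The first is the replacement of $A$ by the Bram--Halmos matrix $(T^{*q}T^p)$, used by McCullough and Paulsen for single operators \cite{McPa1,McPa2}. It also appears in \cite{CEEZ}, where one-variable shifts with operator weights are treated by a splitting into ranges and kernels. The second is the standard device of separating a graded form into its homogeneous parts; for $k=1$ and $d=2$, compare the block decomposition in \cite{CuYo2}. What we add is the observation that, for all $k$ and $d$, every homogeneous part of the Bram--Halmos matrix is already a principal submatrix of some $M_u(k)$.

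We also give a short derivation of the examples in \cite[Theorem 2.5]{CLY}. For $0<a\le1/\sqrt2$ and $0<y\le1$, let $\bT_{a,y}$ be the $2$-variable weighted shift with moments $\gamma_{(0,0)}=1$ and
\begin{equation}\label{moments}
\gamma_{(i,0)}=\frac{y^2(i+2)}{2(i+1)},\qquad\gamma_{(0,j)}=y^2,\qquad\gamma_{(i,j)}=a^2y^2\qquad(i,j\ge1).
\end{equation}
Its weights $(\gamma_{u+\varepsilon_i}/\gamma_u)^{1/2}$ are at most $1$. Put $w:=1-2a^2\ge0$, and define $y_k>0$ by
\[
y_1^{-2}:=\frac{59-72a^2}{32-48a^4},\qquad
y_k^{-2}:=2-a^2-\frac{1+w(k+1)^2}{2(k+1)^2\,(1+wk(k+2))}\quad(k\ge2).
\]
(Clearing denominators shows that, for $k\ge2$, $y_k$ is the number $D(k)$ of \cite{CLY}.)

\begin{theorem}\label{example}
Both components of $\bT_{a,y}$ are subnormal. Moreover,
\begin{enumerate}
\item[(i)] $\bT_{a,y}$ is $k$-hyponormal if and only if $y\le y_k$;
\item[(ii)] $1>y_1>y_2>\cdots$, and $y_k\to(2-a^2)^{-1/2}$;
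\item[(iii)] $\bT_{a,y}$ is subnormal if and only if $y\le(2-a^2)^{-1/2}$.
\end{enumerate}
Thus $\bT_{a,y}$ is $k$-hyponormal but not $(k+1)$-hyponormal when $y_{k+1}<y\le y_k$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

\begin{proof}
$(a)\Leftrightarrow(e)$: For $x=(x_p)_{p\in\Lambda}$ with $x_p\in\ell^2(\Z_+^d)$, let $x':=(x_p)_{p\in\Lambda'}$. Since $T^{*q}T^p=T^pT^{*q}+[T^{*q},T^p]$, and the commutator vanishes when $p=0$ or $q=0$,
\begin{equation}\label{square}
Q(x):=\sum_{p,q\in\Lambda}\langle T^px_q,T^qx_p\rangle
=\Big\|\sum_{p\in\Lambda}T^{*p}x_p\Big\|^2+\langle Ax',x'\rangle .
\end{equation}
Given $x'$, we can choose $x_0$ so that the squared norm is zero. Hence (a) holds if and only if $Q\ge0$.

By continuity, it suffices to test $Q$ on finitely supported vectors $x_p$. For $u\in\Z^d$, with negative coordinates allowed, let $\Lambda(u):=\{p\in\Lambda:u+p\in\Z_+^d\}$, and write
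\[
x_p=\sum_{u:\ p\in\Lambda(u)}c_{u,p}\,f_{u+p}.
\]
Here the $c_{u,p}$ are arbitrary scalars, finitely many of them nonzero. For $q\in\Lambda(u)$ and $p\in\Lambda(v)$, \eqref{basis} gives $\langle T^pf_{u+q},T^qf_{v+p}\rangle=\gamma_{u+p+q}\,\delta_{uv}$. Therefore
\begin{equation}\label{split}
Q(x)=\sum_{u\in\Z^d}\ \sum_{p,q\in\Lambda(u)}\gamma_{u+p+q}\,c_{u,q}\,\overline{c_{u,p}} .
\end{equation}
So (a) holds if and only if $N_u:=(\gamma_{u+p+q})_{p,q\in\Lambda(u)}\ge0$ for all $u\in\Z^d$.

If $u\in\Z_+^d$, then $N_u=M_u(k)$, so (a) implies (e). For any $u\in\Z^d$, let $r_i:=\max\{-u_i,0\}$. Then $u+2r\in\Z_+^d$, the map $p\mapsto p-r$ sends $\Lambda(u)$ injectively into $\Lambda$, and
\[
u+p+q=(u+2r)+(p-r)+(q-r).
\]
Thus $N_u$ is a (possibly empty) principal submatrix of $M_{u+2r}(k)$, and (e) implies (a).

\smallskip
$(b)\Leftrightarrow(c)\Leftrightarrow(d)\Leftrightarrow(e)$: This part is essentially as in \cite{CLY}. The operator $D_p:=T^{*p}T^p$ is diagonal, with $D_pe_u=(\gamma_{u+p}/\gamma_u)e_u$, and the $(p,q)$ entry of $B$ is $D_{p+q}-D_pD_q$. Hence $B$ is unitarily equivalent to $\bigoplus_{u\in\Z_+^d}\gamma_u^{-2}\Delta_u$, which gives $(b)\Leftrightarrow(d)$. Substituting $e_{u+p}=(\gamma_u/\gamma_{u+p})^{1/2}T^pe_u$ shows that $C_u=E_u\Delta_uE_u$, where $E_u$ is the diagonal matrix with entries $(\gamma_u\gamma_{u+p})^{-1/2}$. This gives $(c)\Leftrightarrow(d)$. Finally, $\gamma_u^{-1}\Delta_u$ is the Schur complement of the corner entry $\gamma_u>0$ of $M_u(k)$, so $(d)\Leftrightarrow(e)$.
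\end{proof}

\begin{remark}\label{misprint}
In the arXiv version of \cite{CLY}, the vectors $e_{u+q}$ and $e_{u+p}$ in (c) appear in the opposite order. Read literally, that matrix is diagonal, and for $k=1$ its positivity for all $u$ says only that $T_1$ and $T_2$ are separately hyponormal. This is weaker than (a), as $\bT_{a,1}$ shows. The order used here is the one that the proof in \cite{CLY} yields.
\end{remark}

\begin{remark}
(i) The proof of $(a)\Leftrightarrow(e)$ allows operator weights. Suppose that $\bT$ is a commuting tuple on $\bigoplus_{u\in\Z_+^d}\cH_u$, and that $T_i$ maps each $\cH_u$ onto a dense subspace of $\cH_{u+\varepsilon_i}$. Replace $c_{u,p}f_{u+p}$ by $T^{u+p}h_{u,p}$ with $h_{u,p}\in\cH_0$, and replace $\gamma_u$ by the operator $T^{*u}T^u|_{\cH_0}$. The rest is unchanged. For $d=1$ and invertible weights, this criterion is in \cite{CEEZ}.

(ii) Identity \eqref{square} holds for every commuting tuple. By a theorem of It\^o \cite{Ito}, such a tuple is subnormal if and only if $Q\ge0$ for every $k$. So \eqref{square} also identifies the multivariable Bram--Halmos criterion \cite[Theorem 2.3]{CLY} with It\^o's theorem. We do not use this fact.
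\end{remark}

\section{Applications}\label{appl}

We prove Theorem \ref{example} by representing the moments with a measure whose only possible negative part is an atom at the origin. Signed representing measures for one-variable shifts are studied in \cite{BCE}. The extremal problem that arises is the classical one defining the Christoffel function \cite{Sze}.

Let $\lambda$ be Lebesgue measure on $[0,1]$, and consider the positive measure
\[
\rho:=\tfrac12\,\lambda\times\delta_0+\tfrac w2\,\delta_{(1,0)}+(1-a^2)\,\delta_{(0,1)}+a^2\,\delta_{(1,1)},
\]
which has total mass $2-a^2$. With $c:=y^{-2}-(2-a^2)$, a comparison with \eqref{moments} gives
\begin{equation}\label{charge}
\gamma_{(i,j)}=y^2\int s^it^j\,d(\rho+c\,\delta_{(0,0)})(s,t)\qquad(i,j\ge0).
\end{equation}
Define
\[
m_k:=\inf\Big\{\int h^2\,d\rho:\ h\in\mathbb R[s,t],\ \deg h\le k,\ h(0,0)=1\Big\}.
\]

\begin{proposition}\label{extremal}
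For every $k\ge1$ we have $m_k=2-a^2-y_k^{-2}$. The sequence $(m_k)$ decreases strictly to $0$.
\end{proposition}

\begin{proof}
For $h=1+\xi s+\eta t$,
\[
\int h^2\,d\rho=2-a^2+\tfrac32\xi+2\eta+\tfrac23\xi^2+2a^2\xi\eta+\eta^2 .
\]
The minimum over $\xi,\eta$ is $2-a^2-(\frac9{16}-\frac32a^2+\frac23)/(\frac23-a^4)=2-a^2-y_1^{-2}$.

For general $k$ and $h$, put $g(s):=h(s,0)$. Then
\begin{equation}\label{restrict}
2\int h^2\,d\rho\ \ge\ \|g\|_w^2:=\int_0^1g^2\,d\lambda+w\,g(1)^2 .
\end{equation}
If $k\ge2$, then for each $g$ of degree at most $k$ equality is attained by
\[
h(s,t):=g(s)-t\,[(1-s)g(0)+sg(1)],
\]
which has degree at most $k$ and vanishes at $(0,1)$ and $(1,1)$.

It remains to minimize $\|g\|_w^2$ subject to $g(0)=1$. Let $n:=k+1$, and let $K_0$ and $K_1$ represent evaluation at $0$ and at $1$ on the polynomials of degree at most $k$ in $L^2(\lambda)$. The $j$-th orthonormal Legendre polynomial on $[0,1]$ equals $(-1)^j\sqrt{2j+1}$ at $0$ and $\sqrt{2j+1}$ at $1$. Summing over $j\le k$, we get $K_0(0)=K_1(1)=n^2$ and $K_0(1)=K_1(0)=(-1)^kn$. For the norm $\|\cdot\|_w$, evaluation at $0$ is represented by
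\[
K:=K_0-\frac{wK_0(1)}{1+wn^2}\,K_1,
\]
as substitution shows. By the Cauchy--Schwarz inequality, the minimum is $1/K(0)$, where
\[
K(0)=n^2-\frac{wn^2}{1+wn^2}=\frac{n^2(1+w(n^2-1))}{1+wn^2}.
\]
For $k\ge2$ we conclude that $m_k=1/(2K(0))$, which is the asserted value, and that $(k+1)^2-1<1/(2m_k)\le(k+1)^2$. For $k=1$, \eqref{restrict} gives $m_1\ge1/8$. These bounds show that $(m_k)$ decreases strictly to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Each component of $\bT_{a,y}$ is a direct sum of one-variable weighted shifts. The bottom row of $T_1$ has Berger measure $(1-y^2)\delta_0+\frac{y^2}2(\lambda+\delta_1)$. Every other summand has weights $b,1,1,\dots$ for some $b\le1$, and Berger measure $(1-b^2)\delta_0+b^2\delta_1$. So both components are subnormal.

(i) By \eqref{charge}, the quadratic form of $M_u(k)$, evaluated at the coefficients of a real polynomial $h$ of degree at most $k$, equals
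\[
y^2\int s^{u_1}t^{u_2}h^2\,d(\rho+c\,\delta_{(0,0)}).
\]
If $u\ne0$, the atom at the origin contributes nothing, so $M_u(k)\ge0$. If $u=0$, the form is positive exactly when $c+m_k\ge0$. By Proposition \ref{extremal}, $c+m_k=y^{-2}-y_k^{-2}$. Now apply Theorem \ref{main}.

(ii) We have $y_1<1$ because $(59-72a^2)-(32-48a^4)=3(3-4a^2)^2>0$. The rest follows from Proposition \ref{extremal}.

(iii) If $y\le(2-a^2)^{-1/2}$, then $c\ge0$ and \eqref{charge} exhibits a Berger measure. Conversely, if $\bT_{a,y}$ has a Berger measure, then all the matrices $M_0(k)$ are positive. Hence $c\ge-m_k$ for every $k$, and so $c\ge0$.
\end{proof}

\end{document}
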